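\documentclass[twoside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Aop}{\mathbf{A}}
\newcommand{\kop}{\mathbf{k}}
\newcommand{\Nop}{\mathbf{N}}
\newcommand{\Mop}{\mathbf{M}}
\newcommand{\Wop}{\mathbf{W}}
\newcommand{\pt}{\mathbf{n}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gl}{\mathfrak{gl}}

\begin{document}

\title{Continuous limit and spectrum of the quantized three-wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the $q$-oscillator quantization of the three-wave equations on the
infinite lattice in $2+1$ dimensions. We find the limit of the wave intensities
when the lattice spacing $\eps$ and the Planck constant $\hbar$ tend to zero,
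for smooth compactly supported coherent data of any size and for all times.
The limit depends on $\gamma=\lim\hbar/\eps\in[0,\infty]$. It is given by the
Fredholm determinant of the auxiliary linear problem with a damping term
proportional to $\gamma$, and it reproduces the classical equations only for
$\gamma=0$. At fixed $\hbar$ we prove asymptotic completeness, determine the
spectrum of the evolution operator, and compute the scattering matrix for all
occupation numbers.
\end{abstract}

\maketitle

\section*{Introduction}

The resonant interaction of three waves is an integrable classical field theory
in $2+1$ dimensions \cite{Kaup}. Sergeev \cite{S07} quantized it on a lattice,
using the $q$-oscillator solution of the tetrahedron equation \cite{KV,BS}, and
proposed to regard the result as a regularized quantum field theory. The aim of
this paper is to answer two questions that remain at the end of \cite{S07}.

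The first is the removal of the regularization. The model contains the lattice
spacing $\eps$ and the Planck constant, $q^2=e^{-\hbar}$. It is stated in
\cite{S07}, at a formal level, that the classical Hamiltonian returns when both
vanish. The limit $\hbar\to0$ on a fixed lattice is discussed in \cite{BMS},
and the limit $\eps\to0$ of classical lattices is proved in \cite{BMaS}. We know
of no earlier result on the joint limit of the quantum dynamics.
Theorem~\ref{th-limit} determines it for the intensities of the three waves,
in every regime:
\begin{itemize}
\item if $\hbar/\eps\to0$, they follow the classical equations;
\item if $\hbar/\eps\to\gamma\in(0,\infty)$, they are still deterministic, but
follow a different, exactly solvable law;
\item if $\hbar/\eps\to\infty$, one wave disappears at once and the other two
move freely.
\end{itemize}

The second question, posed explicitly in \cite{S07}, is the spectrum of the
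evolution operator. On periodic lattices, special eigenstates were found in
\cite{S09} and Bethe-type equations were conjectured in \cite{S25}. A complete
system of such equations is given in \cite{S26}. Theorem~\ref{th-spec} solves
the problem on the infinite lattice of \cite{S07}, where the vacuum turns out
to be the only eigenvector.

The method goes as follows. The quantum linear problem expresses certain
operators $W_{ji}$ at a late time as polynomials in the initial fields. We show
that an evolved coherent state is an approximate eigenvector of all the
$W_{ji}$. To return from $W$ to the occupation numbers, we solve exactly the
spontaneous decay of one of the waves (Theorem~\ref{th-decay}). The same decay
law gives asymptotic completeness. Coherent states have been the standard tool
for classical limits since \cite{Hepp}. Other borrowed ingredients are credited
where they appear.

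\section{Three-wave equations}

\subsection{Equations of motion}
We write the equations as
\begin{equation}\label{3w}
\partial_3A_a=-A_bA_c^*,\qquad \partial_2A_b=A_aA_c,\qquad
\partial_1A_c=-A_a^*A_b ,
\end{equation}
where the star is complex conjugation. These are the standard three-wave
equations of \cite{S07} after the change $x_2\to-x_2$, $A_v\to-A_v$. The time is
$x_1+x_2+x_3$, and $(x,y)=(x_1,x_3)$ are coordinates on the initial plane.
The initial data $f_a,f_b,f_c\in C_0^\infty(\mathbb{R}^2)$ are fixed throughout.

The solution is smooth for all times. Indeed, the conservation laws
\begin{equation}\label{cons}
\partial_3|A_a|^2+\partial_2|A_b|^2=0,\qquad
\partial_1|A_c|^2+\partial_2|A_b|^2=0
\end{equation}
bound $\int|A_a|^2dx_2$ and $\int|A_c|^2dx_2$ by line integrals of the data.
Then $A_b$ is bounded by the Cauchy--Schwarz inequality, and $A_a,A_c$ solve a
linear system with bounded coefficients.

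\subsection{Linear problem with damping}
Let $P=(P_1,P_2,P_3)$ be a point with time $T=P_1+P_2+P_3>0$. Its past is a
tetrahedron with the base
\[
\Delta_P=\{(x,y):\ x\le P_1,\ y\le P_3,\ x+y\ge-P_2\}.
\]
For $0\le\gamma<\infty$ consider in $\Delta_P$ the system
\begin{equation}\label{lp}
\begin{aligned}
\partial_y\phi_1&=-f_a^*\phi_2-f_b^*\phi_3,\\
(\partial_y-\partial_x)\phi_2&=f_a\phi_1-f_c^*\phi_3,\\
-\partial_x\phi_3&=f_b\phi_1+f_c\phi_2-\tfrac{\gamma}{2}\phi_3,
\end{aligned}
\end{equation}
with $\phi_2=\phi_3=0$ on the side $x=P_1$. On the hypotenuse, prescribe
$\phi_1$ as a function of $x$ and read off $\phi_3$ as a function of $y$. This
defines the reflection operator $w_P:L^2(dx)\to L^2(dy)$.

Iteration of (\ref{lp}) gives the kernel of $w_P$ as a sum over broken lines
made of characteristics:
\begin{equation}\label{kernel}
w_P(y,x)=f_b(x,y)\,e^{-\gamma(x+y+P_2)/2}\,\mathbf{1}_{\Delta_P}(x,y)+\cdots .
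\end{equation}
The term with $r$ turns is an $(r-1)$-fold integral bounded by
$C^rT^{r-1}/(r-1)!$. So $w_P$ is a Hilbert--Schmidt operator, and we put
\begin{equation}\label{tau}
\tau_\gamma(P)=\det(1-w_P^\dagger w_P^{}).
\end{equation}
For $\gamma=\infty$ we put $w_P=0$ and $\tau_\infty=1$.

The dots in (\ref{kernel}) are $O(T)$, and they change by $O(T^2)$ when $\gamma$
is changed. Hence, for finite $\gamma$ and $T\to0$,
\begin{equation}\label{short}
\log\tau_0=-\tfrac12|f_b|^2T^2+O(T^3),\qquad
\log(\tau_\gamma/\tau_0)=\tfrac{\gamma}{6}|f_b|^2T^3+O(T^4),
\end{equation}
with $f_b$ taken at $(P_1,P_3)$.

\section{Quantum evolution}

\subsection{Vertex operator}
Let $p=q^2=e^{-\hbar}$, $0<q<1$. The $q$-oscillator acts in the Fock space by
\[
\Nop|n\rangle=n|n\rangle,\qquad \kop=q^{\Nop},\qquad
\Aop^\dagger|n\rangle=\sqrt{1-p^{n+1}}\,|n+1\rangle .
\]
The operator-valued matrix
\begin{equation}\label{X}
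X=\begin{pmatrix}\kop&-\Aop^\dagger\\ \Aop&q\kop\end{pmatrix}
\end{equation}
is unitary. Let $X_{12},X_{13},X_{23}$ be the $3\times3$ matrices containing $X$
in the indicated block, with the oscillators $a,b,c$ respectively. We use the
following result of \cite{BS,S07}: there is a unique unitary operator $R$ on
three Fock spaces that fixes the vacuum and satisfies the quantum Korepanov
equation
\begin{equation}\label{KE}
R\,X_{23}X_{13}X_{12}=X_{12}X_{13}X_{23}\,R .
\end{equation}
In the notation of \cite{S07} we have chosen $\lambda_v=1$, $\mu_v=q$, which
removes the constant phases from the equations of motion. With
$\overline O=R^{-1}OR$, they read
\begin{equation}\label{map}
\begin{gathered}
\overline{\kop}_b\overline{\Aop}_a=\kop_c\Aop_a-\kop_a\Aop_b\Aop_c^\dagger,\qquad
\overline{\kop}_b\overline{\Aop}_c=\kop_a\Aop_c-\kop_c\Aop_a^\dagger\Aop_b,\\
\overline{\Aop}_b=q\kop_a\kop_c\Aop_b+\Aop_a\Aop_c ,
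\end{gathered}
\end{equation}
and $\Nop_a+\Nop_b$, $\Nop_b+\Nop_c$ are conserved. The adjoint of (\ref{KE})
and uniqueness give $R^{-1}=(-1)^{\Nop_b}R(-1)^{\Nop_b}$. It follows that
\begin{equation}\label{elements}
\begin{gathered}
R|n00\rangle=|n00\rangle,\qquad R|00n\rangle=|00n\rangle,\qquad
\langle0n0|R|0n0\rangle=q^n,\\
R|010\rangle=q|010\rangle-\sqrt{1-p}\,|101\rangle,\qquad
R|101\rangle=q|101\rangle+\sqrt{1-p}\,|010\rangle .
\end{gathered}
\end{equation}

\subsection{Evolution operator}
Write the vertices of $\mathbb{Z}^3$ as $\pt=(n_1,n_2,n_3)=(i,l,j)$, with time
$t(\pt)=i+l+j$ and the componentwise partial order. Oscillators
$a_{il},b_{ij},c_{lj}$ are attached to the coordinate lines, and $R_\pt$ acts on
the three that meet at $\pt$. The Hilbert space $\cH$ has a basis of states with
finitely many quanta.

Let $U_t$ be the product of the commuting $R_\pt$ with $t(\pt)=t$. Let $\Sigma$
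move every $a$- and $c$-quantum from $l$ to $l-1$; this is the free motion. The
evolution operator on the honeycomb lattice is
\[
U=\Sigma U_1,\qquad U^t=\Sigma^t\,U_t\cdots U_1 .
\]
It conserves the charges
$Q_i=\sum_l\Nop_{a,il}+\sum_j\Nop_{b,ij}$ and
$Q'_j=\sum_l\Nop_{c,lj}+\sum_i\Nop_{b,ij}$.
For a finite set $Z$ of vertices, $R_Z$ denotes the time-ordered product of
$R_\pt$, $\pt\in Z$.

\subsection{Coherent data}
For $|z|<1$ the normalized eigenvector $\Aop\psi_z=z\psi_z$ is
\[
\psi_z=(|z|^2;p)_\infty^{1/2}\sum_{n\ge0}\frac{z^n}{\sqrt{(p;p)_n}}\,|n\rangle .
\]
Let $\Psi\in\cH$ be the product state in which the oscillator of type $v$
entering a vertex $(i,l,j)$ of time $1$ has $z=\eps f_v(\eps i,\eps j)$.

Let $\Nop_v(\pt)$ be the Heisenberg operator of the number of $v$-quanta leaving
$\pt$. The past of $\pt$ is the tetrahedron
$\Theta=\{\pt'\le\pt:\ t(\pt')\ge1\}$. Denote by $\Mop_a(\pt)$, $\Mop_b(\pt)$,
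$\Mop_c(\pt)$ the sums of $\Nop_a(\pt')$, $\Nop_b(\pt')$, $\Nop_c(\pt')$ over its
faces $n_3'=n_3$, $n_2'=n_2$, $n_1'=n_1$ respectively.

\begin{theorem}\label{th-limit}
Let $\eps\to0$, $\hbar\to0$, $\hbar/\eps\to\gamma\in[0,\infty]$ and
$\eps\pt\to P$, where $P$ has positive time. Then
\[
\bigl\|\bigl(\hbar\Mop_v(\pt)-M_v(P)\bigr)\Psi\bigr\|\to0,\qquad v=a,b,c,
\]
where
\begin{equation}\label{limit}
M_b=-\log\tau_\gamma,\qquad
M_v=\log\tau_\gamma+\int_{\Delta_P}\bigl(|f_v|^2+|f_b|^2\bigr)\,dx\,dy
\quad(v=a,c).
\end{equation}
For $\gamma=0$, $M_v(P)$ is the integral of $|A_v|^2$ over the corresponding
face of the past of $P$, where $A_v$ solves (\ref{3w}). If $f_b\not\equiv0$,
different values of $\gamma$ give different functions $M_b$. For such data the
classical limit is therefore attained if and only if $\hbar/\eps\to0$.
\end{theorem}

The local numbers are mixed differences of the $\Mop_v$. The proof also bounds
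$\|\hbar\Mop_v\Psi\|$ uniformly, so we may sum by parts. For a test function $g$
supported at positive times, this gives the convergence in mean square
\[
\eps\hbar\sum_\pt g(\eps\pt)\Nop_v(\pt)\to\int g\,\varrho_v\,d^3x,\qquad
\varrho_a=\partial_1\partial_2M_a,\quad
\varrho_b=\partial_1\partial_3M_b,\quad
\varrho_c=\partial_2\partial_3M_c .
\]
The proof of Theorem~\ref{th-limit} occupies the next three sections.

\section{Linear problem on a stepped surface}

\subsection{Zero curvature}
Take a box $\Pi=I\times L\times J$, numbered so that $I=\{1,\dots,m\}$ and
$J=\{1,\dots,m'\}$. Let $D\subset\Pi$ be a downward closed subset, and put a unit
cube at each point of $D$. The visible side of this pile, completed by the three
lower walls of the box, is a stepped surface. It has one face for each
oscillator meeting $\Pi$.

The planes $n_1=i$, $n_2=l$, $n_3=j$ cut the surface along \emph{lines} of types
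$1,2,3$. Two lines of different types cross exactly once, at the face that
carries their labels. Orient the lines of types $1,2,3$ so that $n_3-n_2$,
$n_3-n_1$, $n_2-n_1$ increase, respectively. Along an oriented path $n_1$ never
increases and $n_3$ never decreases, and there are no oriented cycles.

Let $\XX_D$ be the ordered product of the matrices $X_{\alpha\beta}$ over all
crossings, where $\alpha$ always denotes the line of lower type. An entry of
$\XX_D$ is a sum over oriented paths, with the weights
\[
\alpha\to\alpha:\ \kop,\qquad \alpha\to\beta:\ \Aop,\qquad
\beta\to\alpha:\ -\Aop^\dagger,\qquad \beta\to\beta:\ q\kop .
\]
Adding a cube to $D$ replaces a factor $X_{23}X_{13}X_{12}$ by
$X_{12}X_{13}X_{23}$. Thus (\ref{KE}) gives
\begin{equation}\label{ZC}
R_{\Pi\setminus D}\,\XX_D=\XX_\Pi\,R_{\Pi\setminus D},\qquad
\XX_\emptyset=\XX^c\XX^b\XX^a,\qquad \XX_\Pi=\XX^a\XX^b\XX^c ,
\end{equation}
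where $\XX^v$ is the product over a flat rectangle of $v$-faces.

\subsection{Symmetry}
Let $D=\emptyset$ or $D=\Pi$. A path from the line $i+1$ to the line $i$ uses
exactly one transversal line $\beta$. The corresponding entry of $\XX_D$ is
$-E_i$, where
\begin{equation}\label{E}
E_i=\sum_\beta\Bigl(\prod_{\beta'\prec\beta}\kop_{i+1,\beta'}\Bigr)
\Aop_{i\beta}^\dagger\Aop_{i+1,\beta}
\Bigl(\prod_{\beta'\succ\beta}\kop_{i\beta'}\Bigr).
\end{equation}
The order $\prec$ is decreasing on $L$ and increasing on $J$. The set $L$ comes
first for $D=\emptyset$ and last for $D=\Pi$.

The operators $e_i=(1-p)^{-1}q^{(1-Q_i-Q_{i+1})/2}E_i$, $e_i^\dagger$ and
$q^{Q_i}$ are the Chevalley generators of $U_q(\gl_m)$ in a tensor product over
$\beta$ of $q$-boson representations. The coproduct is
$e_i\otimes q^{(Q_i-Q_{i+1})/2}+q^{(Q_{i+1}-Q_i)/2}\otimes e_i$. Each factor is
$\bigoplus_{r\ge0}\cV_{(r)}$, where $\cV_\lambda$ is the irreducible module with
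Young diagram $\lambda$.

Let $\cA_l$ be the space of the oscillators $a_{il}$, $i\in I$, and let $\cB$ be
the space of all $b_{ij}$. For $L=\{1,\dots,K\}$, equation (\ref{ZC}) says that
\begin{equation}\label{inter}
R_\Pi:\ \cA_K\otimes\dots\otimes\cA_1\otimes\cB\ \longrightarrow\
\cB\otimes\cA_K\otimes\dots\otimes\cA_1
\end{equation}
intertwines $U_q(\gl_m)$, with the $c$-oscillators as a multiplicity space. The
paths from $j$ to $j+1$ give, up to a constant, operators $E_j'$ of the same form
with $I\leftrightarrow J$ and $a\leftrightarrow c$. So the same statement holds
for $U_q(\gl_{m'})$. This is the hidden quantum group structure of \cite{BS}.

The two actions on $\cB$ commute, as is verified in the Appendix. The Cauchy
identity for characters then gives the quantum Howe duality \cite{Zhang}
\begin{equation}\label{howe}
\cB=\bigoplus_\lambda\cV_\lambda\otimes\cV'_\lambda .
\end{equation}
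Let $\mathsf{P}_\lambda$ be the projectors on the summands. An operator commuting
with both algebras is a combination of the $\mathsf{P}_\lambda$. From now on
$\Nop=\sum\Nop_{b,ij}=\sum|\lambda|\mathsf{P}_\lambda$ is the total number of
$b$-quanta.

\subsection{Quantum reflection operator}
Define operators on $\cB$ by
\[
W_{ji}=q^{1-i}(\XX^b)_{ji}=q^{1-i}(\XX_\Pi)_{ji},\qquad i\in I,\ j\in J .
\]
The operator $W_{ji}$ lowers $Q_i$, $Q'_j$ and $\Nop$ by one, and
$W_{11}=\Aop_{b,11}$. Collect them into
\[
\Wop=\sum_{i,j}|i\rangle\otimes|j\rangle\otimes W_{ji}:\quad
\cB\to\mathbb{C}^m\otimes\mathbb{C}^{m'}\otimes\cB .
\]
Take a box with one layer, $|L|=1$. Let $|0\rangle$ be the vacuum of its $a$- and
$c$-oscillators, and let $V=R_\Pi|0\rangle$. This is an isometry defined on
$\cB$.

\begin{lemma}\label{lem-W}
One has $W_{ji}V=qVW_{ji}$. The map $\Wop$ intertwines $U_q(\gl_m)$, acting on
$\mathbb{C}^m\otimes\cB$, and $U_q(\gl_{m'})$, acting on
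$\mathbb{C}^{m'}\otimes\cB$.
\end{lemma}

\begin{proof}
Paths with an $a$- or $c$-annihilation operator kill $|0\rangle$, and those with
an $a$- or $c$-creation operator kill $\langle0|$. What remains is
\[
q^{1-i}(\XX_\emptyset)_{ji}|0\rangle=qW_{ji}|0\rangle,\qquad
q^{1-i}\langle0|(\XX_\emptyset)_{ji}=qW_{ji}\langle0|+(1-p)\langle a_ic_j| ,
\]
where $|a_ic_j\rangle$ contains one quantum of each of the two types. The first
relation and (\ref{ZC}) give the first claim.

Next, $\langle0|R_\Pi|0\rangle=q^{\Nop}$. Indeed, no $c$-quanta enter the plane
$i=1$, so the number of $a$-quanta can only grow along it. If none leave, then no
pair was emitted in this plane, and the argument repeats for $i=2,3,\dots$. Each
vertex then contributes $\langle0n0|R|0n0\rangle=q^n$.

Take the vacuum matrix element of
$q^{1-i}(\XX_\emptyset)_{ji}R_\Pi^{-1}=R_\Pi^{-1}W_{ji}$. Since
$qW_{ji}q^{\Nop}=pq^{\Nop}W_{ji}$, we get
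\[
\langle a_ic_j|R_\Pi^{-1}|0\rangle=q^{\Nop}W_{ji}.
\]
Thus $q^{\Nop}\Wop$ is the block of the intertwiner $R_\Pi^{-1}$ between two
submodules.
\end{proof}

\section{Decay of the $b$-wave}

When no $a$- and $c$-quanta arrive, one layer acts on the observables of $\cB$ by
$\Phi(O)=V^\dagger OV$. Let $s_{\lambda/\mu}$ be the skew Schur functions and
$\rho=(1,p,p^2,\dots)$. We use the Pieri rule and the branching rule
$s_{\lambda/\nu}(x,y)=\sum_\mu s_{\lambda/\mu}(x)s_{\mu/\nu}(y)$, see
\cite[I.5]{Mac}.

\begin{theorem}\label{th-decay}
For all $m,m'$,
\begin{equation}\label{decay}
\Phi(\mathsf{P}_\mu)=\sum_\lambda\pi(\lambda,\mu)\mathsf{P}_\lambda,\qquad
\pi(\lambda,\mu)=p^{|\mu|}\,s_{\lambda/\mu}(1)\,
\frac{s_\mu(\rho)}{s_\lambda(\rho)} .
\end{equation}
\end{theorem}

These are the transition probabilities between the diagonal slices of a random
plane partition with weight $p^{\mathrm{volume}}$ \cite{OR}.

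\begin{proof}
By (\ref{inter}), $\Phi(\mathsf{P}_\mu)$ commutes with both algebras, so only the
coefficients have to be found. They do not depend on $m,m'$, because adding
planes of zero charge changes neither $V$ nor the $\mathsf{P}_\lambda$. Take
$m=m'=r=|\lambda|$, and let $\xi$ have one quantum in each $b_{ii}$.

These quanta decay independently. An $a$-quantum emitted at $(i,i)$ visits only
sites with $j\ge i$, and a $c$-quantum only sites with $j\le i$, so quanta from
different sites never meet. By (\ref{elements}), after $K$ layers the state is
\[
\xi_K=\bigotimes_{i=1}^r\Bigl(q^K|b_{ii}\rangle-\sqrt{1-p}\,
\sum_{l=1}^Kq^{l-1}|a_{il}c_{li}\rangle\Bigr).
\]
By (\ref{inter}), the number
$\pi(\lambda,\mu)\|\mathsf{P}_\lambda\xi\|^2=\|\mathsf{P}_\mu V\mathsf{P}_\lambda\xi\|^2$
is the probability, in the state $\xi_K$, that
$\cB\otimes\cA_K\otimes\dots\otimes\cA_2$ has $U_q(\gl_m)$-type $\mu$ and its
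product with $\cA_1$ has type $\lambda$.

The part of $\xi_K$ containing $b$-quanta vanishes as $K\to\infty$. In the other
part, trace out the $c$-oscillators. The result is the operator
$(1-p)^rp^{\sum(l-1)r_l}$ on the subspace of weight $(1,\dots,1)$, where $r_l$ is
the number of quanta in $\cA_l$. Let $d_\lambda>0$ be the multiplicity of this
weight in $\cV_\lambda$. The Pieri rule gives
\[
\pi(\lambda,\mu)\|\mathsf{P}_\lambda\xi\|^2
=(1-p)^rd_\lambda\,s_{\lambda/\mu}(1)\,s_\mu(p,p^2,\dots).
\]
Summing over $\mu$, we get
$\|\mathsf{P}_\lambda\xi\|^2=(1-p)^rd_\lambda s_\lambda(\rho)$, and (\ref{decay})
follows.
\end{proof}

Now we express $\Nop$ through $\Wop$. Let $\Wop^{(r)}$ be the $r$-th iterate of
$\Wop$, with components $W_{j_ri_r}\cdots W_{j_1i_1}$. Let $\mathrm{Sym}_r$ be
the orthogonal projector of $(\mathbb{C}^m)^{\otimes r}$ onto $\cV_{(r)}$. Put
\[
F_r=\Wop^{(r)\dagger}\,\mathrm{Sym}_r\,\Wop^{(r)}\ge0,\qquad F_0=1 .
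\]

\begin{lemma}\label{lem-F}
One has
\begin{equation}\label{number}
\sum_{r\ge0}p^{-r}F_r=p^{-\Nop},\qquad
\sum_{r\ge0}(r+1)p^{-r}F_r\le p^{-2\Nop},
\end{equation}
and
\begin{equation}\label{rate}
\Phi^K(p^{-\Nop}-1)\le p^K(p^{-\Nop}-1).
\end{equation}
\end{lemma}

The $F_r$ are Capelli-type operators of the quantum matrix ball. Eigenvalues of
such operators are known \cite{BKV,Ber}; here they follow from
Theorem~\ref{th-decay}.

\begin{proof}
By Lemma~\ref{lem-W}, $F_r=\sum F_r(\lambda)\mathsf{P}_\lambda$ and
$\Phi(F_r)=p^rF_r$, that is,
\[
\sum_\mu\pi(\lambda,\mu)F_r(\mu)=p^rF_r(\lambda).
\]
Since $\pi$ is triangular and $\pi(\lambda,\lambda)=p^{|\lambda|}$, this
determines $F_r(\lambda)$ from its values for $|\lambda|\le r$. By degree and by
Schur's lemma, these values vanish unless $\lambda=(r)$. On the state with $r$
quanta in $b_{11}$ only $W_{11}$ acts, so $F_r((r))=(p;p)_r=1/s_{(r)}(\rho)$.

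By the branching rule, $s_{\lambda/(r)}(\rho)/s_\lambda(\rho)$ satisfies the same
recursion with the same initial values. Hence it equals $F_r(\lambda)$. The
branching rule also gives
\begin{align*}
p^{-|\lambda|}s_\lambda(\rho)&=s_\lambda(p^{-1},\rho)
=\sum_rp^{-r}s_{\lambda/(r)}(\rho),\\
p^{-2|\lambda|}s_\lambda(\rho)&=s_\lambda(p^{-2},p^{-1},\rho)
\ge\sum_rs_{(r)}(p^{-2},p^{-1})\,s_{\lambda/(r)}(\rho),
\end{align*}
and $s_{(r)}(p^{-2},p^{-1})\ge(r+1)p^{-r}$. This proves (\ref{number}). Applying
$\Phi^K$ to the first identity gives (\ref{rate}).
\end{proof}

\section{The continuous limit}

In this section $\hbar<1$. For a numerical matrix $w=(w_{ji})$ we write
$\|(\Wop-w)\xi\|^2=\sum_{i,j}\|(W_{ji}-w_{ji})\xi\|^2$.

\subsection{From the reflection operator to the occupation number}

\begin{lemma}\label{lem-det}
Let $\hbar\to0$. Let $m,m'$, a matrix $w$, a Hilbert space $\mathcal{K}$ and a
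unit vector $\xi\in\cB\otimes\mathcal{K}$ depend on $\hbar$ in any way. Suppose
that $\operatorname{tr}w^\dagger w$ is bounded, that $\|(\Wop-w)\xi\|\to0$, and
that the probability of $\hbar\Nop>\Lambda-1$ tends to zero for some constant
$\Lambda$. Then $\limsup\|w\|<1$, and
\[
\hbar\Nop+\log\det(1-w^\dagger w)\to0\quad\text{in probability.}
\]
\end{lemma}

\begin{proof}
Since $\Wop$ lowers $\Nop$ by exactly one, the hypotheses survive if we project
$\xi$ to the subspace $\hbar\Nop\le\Lambda$ and normalize it. The $W_{ji}$
preserve this subspace, and on it $\Wop^\dagger\Wop=F_1\le e^\Lambda$ by
(\ref{number}). Telescoping gives $\|(\Wop^{(r)}-w^{\otimes r})\xi\|\to0$ for
every $r$.

The projector $\mathrm{Sym}_r$ tends to the ordinary symmetrizer uniformly in
$m$, because it splits into weight blocks of finitely many kinds. Therefore
\begin{equation}\label{Fr}
\langle\xi,F_r\xi\rangle-h_r\|\xi\|^2\to0,
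\end{equation}
where $h_r$ is the complete symmetric function of the eigenvalues of
$w^\dagger w$.

By (\ref{number}) and (\ref{Fr}), $\|w\|^{2r}\le h_r\le e^{2\Lambda}/(r+1)+o(1)$.
One large value of $r$ shows that $\limsup\|w\|<1$. As
$\operatorname{tr}w^\dagger w$ is bounded, the series
\[
\sum_rh_r=\delta^{-1},\qquad \delta=\det(1-w^\dagger w),
\]
converges uniformly for small $\hbar$. The tail of the operator series is uniform
as well, since $\sum_{r>r_0}p^{-r}F_r\le e^{2\Lambda}/r_0$. Summing (\ref{Fr}), we
get
\begin{equation}\label{mean}
\langle\xi,p^{-\Nop}\xi\rangle-\delta^{-1}\|\xi\|^2\to0 .
\end{equation}

Since $\Wop q^{-\Nop}=q^{-1}q^{-\Nop}\Wop$, the bounded vectors $q^{-\Nop}\xi$ are
also approximate eigenvectors of $\Wop$, with the same $w$. So (\ref{mean}) holds
for them too. The two relations together give
$\|(e^{\hbar\Nop}-\delta^{-1})\xi\|\to0$.
\end{proof}

\subsection{Fluctuations of the linear problem}
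Let $\Theta$ be the past of $\pt$, let $\Pi$ be the smallest box containing it,
and let $D=\Pi\setminus\Theta$. The sides of $\Pi$ are $O(1/\eps)$. The surface
of $D$ consists of a triangle of the initial honeycomb lattice and three flat
pieces. The oscillators of the flat pieces do not enter $R_\Theta$ or
$\Mop_v(\pt)$, so we may put them in the vacuum state, $z=0$. We still call the
product state $\Psi$. Then $\Mop_b(\pt)$ is distributed as $\Nop$ in the state
$\xi=R_\Theta\Psi$, and by (\ref{ZC})
\begin{equation}\label{pull}
W_{ji}\,\xi=R_\Theta\,q^{1-i}(\XX_D)_{ji}\Psi .
\end{equation}
Put $w_{ji}=\langle\xi,W_{ji}\xi\rangle$. Below, $\eps$ is small, and constants
depend only on $P$ and the data.

\begin{lemma}\label{lem-var}
Uniformly in $\hbar/\eps$, one has $|w_{ji}|\le C\eps$ and
$\|(\Wop-w)\xi\|^2\le C\hbar$.
\end{lemma}

\begin{proof}
\emph{Gauge.} Multiply the auxiliary variable by $q^i$ on the line $i$, and also
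on all edges between the lines $i$ and $i-1$. This absorbs the factor $q^{1-i}$
in (\ref{pull}). The matrices at the $c$-faces do not change, while those at the
$a$- and $b$-faces become
\begin{equation}\label{gauge}
\begin{pmatrix}\kop&-q^{-1}\Aop^\dagger\\ \Aop&\kop\end{pmatrix}.
\end{equation}
Denote the matrices in this gauge by $X_\nu$, numbered in the order in which they
act.

\emph{One oscillator.} In the state $\psi_z$ the mean $\kappa=\langle\kop\rangle$
lies in $[1-|z|^2,1]$, and
\begin{equation}\label{one}
\|(\Aop^\dagger-z^*)\psi_z\|^2=(1-p)(1-|z|^2)\le\hbar,\qquad
\|(\kop-\kappa)\psi_z\|^2\le\hbar|z|^2 .
\end{equation}
For the second bound, put $k_0=\sqrt{1-|z|^2}$. Then
$|\kop-k_0|\le|\kop^2-k_0^2|/k_0$ and
$(\kop^2-k_0^2)\psi_z=-z(\Aop^\dagger-z^*)\psi_z$.

\emph{Means.} Each oscillator occurs in one factor only, so the mean of a product
of the $X_\nu$ is the product of the $\langle X_\nu\rangle$. In such a product a
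straight passage has weight at most $1$, and a turn has weight $O(\eps)$.

A path has $O(1/\eps)$ crossings. Indeed, $n_3-n_1$ grows at each step except on
the flat $c$- and $a$-pieces. These can be visited only at the beginning and at
the end, and $n_2$ is monotone on each of them.

A path with given ends and $r$ turns is determined by the positions of its first
$r-1$ turns. The total weight of such paths is therefore at most
$\eps\,C^r/(r-1)!$. Thus any product $G$ of consecutive $\langle X_\nu\rangle$
satisfies
\begin{equation}\label{G}
|G_{\alpha'\alpha}|\le\delta_{\alpha'\alpha}+C\eps
\quad\text{for all lines }\alpha,\alpha'.
\end{equation}
In particular, $|w_{ji}|\le C\eps$.

\emph{Second moments.} Fix $i$. Place $\Psi$ at the beginning of the line $i$ and
zero on the other lines, and apply the factors in the order of decreasing $n_1$.
Let $u_\beta$ be the current vector on a line $\beta$, and let
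$Y^2=\sum\|u_\beta\|^2$, summed over the lines of types $2$ and $3$. We claim that
between consecutive lines of type $1$
\begin{equation}\label{Y}
Y^2\le C\eps .
\end{equation}
This holds right after the line $i$, where $\|u_\beta\|\le C\eps$. The $c$-faces
are unitary and do not change $Y$.

Consider a line $i'<i$, and let $v_\beta$ be the vector on it just before it
meets $\beta$. Unitarity in the original gauge gives $\|v_\beta\|\le Y/q$. The
vector $v_\beta$ is a sum of terms
$-q^{-1}\kop\cdots\kop\,\Aop^\dagger u_{\beta'}$. All the incoming $u_{\beta'}$
are coherent in every oscillator of the line $i'$, so in
$\langle u_\beta,v_\beta\rangle$ these operators may be replaced by their means.
Hence
\[
|\langle u_\beta,v_\beta\rangle|\le C\eps\,\|u_\beta\|\sum_{\beta'}\|u_{\beta'}\| .
\]
The outgoing vector is $zv_\beta+\kop u_\beta$. Therefore $Y^2$ increases by at
most
\[
C\eps^2\Bigl(\sum_\beta\|u_\beta\|\Bigr)^2+C\eps^2\sum_\beta\|v_\beta\|^2
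\le C\eps Y^2 .
\]
There are $O(1/\eps)$ lines $i'$, and (\ref{Y}) follows.

\emph{Variance.} Let $u^\nu$ be the column of vectors just before the factor
$X_\nu$, and let $G^\nu$ be the product of the means of all later factors. The
final column differs from its mean times $\Psi$ by
\[
\sum_\nu G^\nu\bigl(X_\nu-\langle X_\nu\rangle\bigr)u^\nu .
\]
Every component of the $\nu$-th term is orthogonal to $\psi_z$ in the oscillator
$\nu$, and is coherent in all later oscillators. So the terms are mutually
orthogonal in each component.

Let $\nu$ be the crossing of $\alpha$ and $\beta$. By (\ref{one}), the column
$(X_\nu-\langle X_\nu\rangle)u^\nu$ has two nonzero components, with norms at
most
\[
C\sqrt\hbar\,\bigl(\eps\|u^\nu_\alpha\|+\|u^\nu_\beta\|\bigr)\ \text{ on }\alpha,
\qquad C\sqrt\hbar\,\eps\|u^\nu_\beta\|\ \text{ on }\beta .
\]
The line $\alpha$ is never of type $3$. By (\ref{G}),
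$\sum_{j\in J}|G^\nu_{j\alpha}|^2\le C\eps$ and
$\sum_{j\in J}|G^\nu_{j\beta}|^2\le C$. Consequently
\[
\sum_j\|(W_{ji}-w_{ji})\xi\|^2\le
C\hbar\eps\sum_\nu\bigl(\eps^2\|u^\nu_\alpha\|^2+\|u^\nu_\beta\|^2\bigr).
\]
The last sum is bounded. There are $O(\eps^{-2})$ crossings, with
$\|u^\nu_\alpha\|\le C$. Between consecutive lines of type $1$ each line has at
most one $c$-face, so (\ref{Y}) gives $\sum_\nu\|u_\beta^\nu\|^2\le C$. It remains
to sum over the $O(1/\eps)$ values of $i$.
\end{proof}

\subsection{Proof of Theorem~\ref{th-limit}}
\emph{Limit of the means.} Regard $\eps^{-1}w_{ji}$ as a step function of the
macroscopic coordinates of the lines $j$ and $i$. The integral operator with this
kernel has the same nonzero singular values as $w$.

In the gauge (\ref{gauge}) the flat $b$-piece has mean $1$, and the other two
flat pieces lie on no path from $i$ to $j$. On the honeycomb triangle, the
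factors $\kappa$ along a path multiply to $1+O(\eps)$. A turn gives $\eps f_v$ or
$-\eps f_v^*(1+o(1))$. The only other factor is $q^d$, where $d$ counts the
straight passages of type $3$ lines through $c$-faces. If the path runs a
macroscopic length $\ell$ along such lines, then $\eps d\to\ell$ and
\[
q^d\to e^{-\gamma\ell/2}.
\]

For finite $\gamma$, the paths with $r$ turns therefore form a Riemann sum for
the $r$-th term of (\ref{kernel}). For $\gamma=\infty$ this sum tends to zero
almost everywhere, since the last segment of a path has type $3$. The bound
$C^r/(r-1)!$ allows summation over $r$. Hence $\eps^{-1}w_{ji}\to w_P(y,x)$
boundedly almost everywhere, and so in $L^2$. It follows that
$\det(1-w^\dagger w)\to\tau_\gamma(P)$.

\emph{Occupation numbers.} By charge conservation, $\Mop_a+\Mop_b$ is the initial
number of $a$- and $b$-quanta in the triangle. For one oscillator the mean of
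$\kop^{-2r}$ is $\prod_{n=1}^r(1-p^{-n}|z|^2)^{-1}$. Taking $r=1,2$, we find
\[
e^{\hbar(\Mop_a+\Mop_b)}\to
\exp\int_{\Delta_P}\bigl(|f_a|^2+|f_b|^2\bigr)\,dx\,dy
\quad\text{in mean square,}
\]
and likewise for $\Mop_c+\Mop_b$. This bounds $\langle e^{2\hbar\Mop_b}\rangle$
and provides the constant $\Lambda$ of Lemma~\ref{lem-det}.
Lemmas~\ref{lem-det} and~\ref{lem-var} give $\hbar\Mop_b\to-\log\tau_\gamma$ in
probability. The exponential bound upgrades this to convergence in mean square,
and (\ref{limit}) follows.

\emph{The case $\gamma=0$.} Put $q=1$ in (\ref{X}) and (\ref{map}), and replace
$\Aop,\kop$ by the numbers $z,\sqrt{1-|z|^2}$. This is the classical lattice
system, which obeys the numerical form of (\ref{KE}) \cite{S07}. For $z=\eps A$
it is a one-step scheme for (\ref{3w}) along the characteristics, with local
error $O(\eps^2)$. By the discrete Gronwall inequality it converges to the smooth
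solution, uniformly on the past of $P$.

The classical matrix $\XX^b$ on the upper wall is unitary. Its $I\times I$ block
is triangular, with determinant $\prod(1-|z_{b,ij}|^2)^{1/2}$. Its $J\times I$
block $w_{\rm cl}$ therefore satisfies
\[
-\log\det(1-w_{\rm cl}^\dagger w^{}_{\rm cl})=-\sum_{i,j}\log(1-|z_{b,ij}|^2)
\ \to\ \int|A_b|^2\,dx_1dx_3 ,
\]
where the integral is over the face $x_2=P_2$. By zero curvature, $w_{\rm cl}$ is
also the $J\times I$ block of the classical $\XX_D$. The path expansion above
shows that it tends to $w_P$ with $\gamma=0$. This identifies $M_b$, and
(\ref{cons}) identifies $M_a$ and $M_c$.

Finally, if $f_b\not\equiv0$, the functions $\tau_\gamma$, $\gamma\in[0,\infty]$,
are pairwise distinct by (\ref{short}). The last statement of the theorem follows
by passing to subsequences on which $\hbar/\eps$ converges. \qed

\section{Spectrum and scattering}

Now $\hbar>0$ is fixed. Let $\cH_0\subset\cH$ be the subspace without $b$-quanta.
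Define the two-body matrix on $\ell^2(\mathbb{Z})\otimes\ell^2(\mathbb{Z})$ by
\begin{equation}\label{S2}
S|l,l'\rangle=|l,l'\rangle\quad(l\ne l'),\qquad
S|l,l\rangle=q|l,l\rangle-(1-p)\sum_{n\ge1}q^{n-1}|l+n,l+n\rangle .
\end{equation}
On the diagonal its symbol is $(q-u)/(1-qu)$. Up to sign conventions, this is the
phase in the one-particle equation of \cite{S25}.

Describe a charge sector by lists $i_1\le\dots\le i_k$ and
$j_1\le\dots\le j_{k'}$, in which $i$ occurs $Q_i$ times and $j$ occurs $Q'_j$
times. Define a map of $\ell^2(\mathbb{Z})^{\otimes(k+k')}$ onto this sector of
$\cH_0$ by
\[
\mathsf{Z}\,|l_1,\dots,l_k;l'_1,\dots,l'_{k'}\rangle
=q^{\iota+\iota'}\prod_r\Aop^\dagger_{a,i_rl_r}
\prod_r\Aop^\dagger_{c,l'_rj_r}\,|0\rangle .
\]
Here $\iota$ is the number of pairs $r<r'$ with $i_r=i_{r'}$ and $l_r<l_{r'}$,
and $\iota'$ is the same number for $j$ and $l'$.

\begin{theorem}\label{th-spec}
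The strong limits $\Omega_\pm=\lim_{t\to\pm\infty}U^{-t}\Sigma^t$ exist on
$\cH_0$ and map it unitarily onto $\cH$. On the orthogonal complement of the
vacuum, $U$ has Lebesgue spectrum of infinite multiplicity, filling the unit
circle. In every charge sector the scattering operator
$\mathbf{S}=\Omega_+^{-1}\Omega_-$ is determined by
\begin{equation}\label{S}
\mathbf{S}\,\mathsf{Z}=\mathsf{Z}\prod_{r\le k,\ r'\le k'}S_{rr'} .
\end{equation}
Here $S_{rr'}$ acts on $(l_r,l'_{r'})$, and it is applied before $S_{r+1,r'}$ and
$S_{r,r'+1}$.
\end{theorem}

The idea of deducing completeness from the relaxation of a quantum Markov chain
is due to K\"ummerer and Maassen \cite{KM}.

\begin{proof}
Fix a sector with charges supported in $I\times J$. By (\ref{elements}), only the
vertices of $I\times\mathbb{Z}\times J$ act nontrivially. Let $R_{[K]}$ be the
time-ordered product of those with $t\ge1$ and $l\le K$. There are finitely many
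of them.

If $\eta\in\cH_0$ has no quanta with $l>K$, the vertices with $l>K$ fix it. So
$U^{-t}\Sigma^t\eta=R_{[K]}^{-1}\eta$ for large $t$. Thus $\Omega_+$ exists and is
an isometry.

Let $\xi$ be any basis vector of the sector. For large $K$, the vector
$R_{[K+1]}\xi$ is obtained from $R_{[K]}\xi$ by applying $V$. By (\ref{rate}),
the probability of finding a $b$-quantum in $R_{[K]}\xi$ is $O(p^K)$. If $\eta_K$
is the projection of $R_{[K]}\xi$ to $\cH_0$, then
$\|\xi-\Omega_+\eta_K\|=O(q^K)$. Hence $\Omega_+$ is onto. The reflection
$\pt\to(1,0,0)-\pt$ and conjugation by $(-1)^{\Nop}$ give the same result for
$\Omega_-$.

Therefore $U=\Omega_+\Sigma\,\Omega_+^{-1}$. The operator $\Sigma$ permutes the
basis of $\cH_0$, and every orbit except the vacuum is infinite. So, apart from
the vacuum, $U$ is a countable sum of bilateral shifts.

Between basis vectors of $\cH_0$, the matrix elements of $\mathbf{S}$ equal those
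of $R_\Pi$ for all sufficiently long $L$. Suppose first that all charges are $0$
or $1$. Vertices sharing an oscillator are comparable, so $R_\Pi$ can be
regrouped as an ordered product over $(i,j)$ of the factors $\prod_lR_{(i,l,j)}$.
Only one such factor contains $b_{ij}$. By (\ref{elements}), its matrix elements
with $b_{ij}$ empty on both sides are those of (\ref{S2}). This proves (\ref{S})
for such sectors.

For general charges, note that the two orderings in (\ref{E}) give the same
operator on $\cH_0$. Hence $\mathbf{S}$ commutes with all $E_i$ and $E'_j$. Start
with $k$ $a$-quanta in distinct planes $i>i_k$. Using the $E_i$, move the leftmost
one to $i_1$, the next one to $i_2$, and so on. By (\ref{E}), a move into an empty
plane gives only a constant. A move into an occupied plane also gives a factor
$q$ for each quantum there with a smaller $l$. Do the same with the $c$-quanta.
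The resulting operator is a nonzero multiple of $\mathsf{Z}$, and (\ref{S})
follows.
\end{proof}

\section{Conclusion}

The continuous and the classical limits of the $q$-oscillator lattice are not
independent. The reason is the factor $q$ in the equation for
$\overline{\Aop}_b$ in (\ref{map}). It describes spontaneous decay, and over
$1/\eps$ steps it accumulates to $e^{-\gamma/2}$. Theorem~\ref{th-limit} shows
that its whole effect on the intensities is the single term
$-\gamma\phi_3/2$ in the linear problem. The lattice model thus regularizes
(\ref{3w}) only in the range $\hbar\ll\eps$.

Our results concern the intensities and the reflection operator. We have not
proved convergence of the phases of the local fields. The modified three-wave
system of \cite{S07}, whose quantization has no Fock vacuum, requires a different
method.

\appendix
\section{Verification of the commutativity of the two symmetries}

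We check that $E_i$ commutes with $E_j'$ and $E_j'^\dagger$ on $\cB$. A term of
$E_i$ with $\beta\ne j,j+1$ involves the planes $j,j+1$ only through
$\kop_{ij}\kop_{i,j+1}$ or $\kop_{i+1,j}\kop_{i+1,j+1}$. These products commute
with every term of $E'_j$ and of its adjoint. The same holds with the roles of
$E$ and $E'$ exchanged. It remains to consider a $2\times2$ array, where
$E=x_1+x_2$ and $E'=y_1+y_2$ with
\[
x_1=\Aop_{11}^\dagger\Aop_{21}\kop_{12},\quad
x_2=\kop_{21}\Aop_{12}^\dagger\Aop_{22},\quad
y_1=\Aop_{11}^\dagger\Aop_{12}\kop_{21},\quad
y_2=\kop_{12}\Aop_{21}^\dagger\Aop_{22}.
\]
The relations $\Aop\kop=q\kop\Aop$, $\Aop^\dagger\Aop=1-\kop^2$ and
$\Aop\Aop^\dagger=1-p\kop^2$ give
\begin{gather*}
[x_1,y_1]=[x_2,y_2]=[x_1,y_2^\dagger]=[x_2,y_1^\dagger]=0,\\
[x_1,y_2]=-[x_2,y_1]=(1-p)\,\Aop_{11}^\dagger\Aop_{22}\,\kop_{12}^2\kop_{21}^2,\\
[x_2,y_2^\dagger]=-[x_1,y_1^\dagger]
=(1-p)\,\kop_{21}\Aop_{21}\Aop_{12}^\dagger\kop_{12}.
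\end{gather*}
Hence $[E,E']=[E,E'^\dagger]=0$.

\end{document}
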